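\documentclass[reqno,11pt,letterpaper,oneside]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\LARGE The path-avoidance edge-coloring game\\ with three or more colors
\vspace{6mm}

\small
\begin{minipage}{0.82\linewidth}
\textsc{Abstract.}
Random edges are added one at a time to a graph on $n$ vertices. A player called Painter gives each edge one of $r$ colors on arrival, and tries to avoid a monochromatic path $P_\ell$ with $\ell$ edges. Belfrage, M\"utze, and Sp\"ohel showed that the threshold of this game is $n^{1-1/k^*}$, where $k^*=k^*(P_\ell,r)$ is the tree size that an adversary needs in order to win a deterministic version of the game. For two colors they proved polynomial bounds on $k^*$.

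We determine the order of magnitude of $\log k^*$ for every number of colors: it is $(\log\ell)^{\lceil r/2\rceil}$. For odd $r$ we also find the leading constant; for instance, $k^*(P_\ell,3)=\ell^{(1/2+o(1))\log_2\ell}$. Thus from three colors on, Painter can beat the greedy strategy by a superpolynomial factor, which is impossible in the vertex-coloring game. We also prove that $k^*(P_\ell,2)=\Omega(\ell^{2.01})$, answering a question of Belfrage, M\"utze, and Sp\"ohel, and that trees of quasi-polynomial size suffice to force any forest.
\end{minipage}
\end{center}

\vspace{4mm}

\section{Introduction}

We study the following game for one player, called Painter. Starting from $n$ isolated vertices, edges are inserted one by one, each chosen uniformly at random among the missing ones. Painter has to give each edge one of $r\geq2$ colors before she sees the next, and she loses when a fixed graph $F$ appears in one color. This \emph{online $F$-avoidance game} goes back to Friedgut, Kohayakawa, R\"odl, Ruci\'nski, and Tetali~\cite{FKRRT}. It has a threshold $N_0(F,r,n)$: with probability $1-o(1)$, a suitable strategy survives $o(N_0)$ steps, whereas every strategy loses within $\omega(N_0)$ steps~\cite{MSS1}.

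The obvious way to play is the \emph{greedy strategy}, which takes the first color that does not complete a monochromatic $F$. For cliques and cycles it attains the threshold. This was proved by Marciniszyn, Sp\"ohel, and Steger~\cite{MSS1,MSS2} for two colors, and by Noever~\cite{Noever} for all $r$.

For forests, Belfrage, M\"utze, and Sp\"ohel~\cite{BMS} reduced the problem to a deterministic game. Here the edges are chosen by an opponent, Builder, who may use as many vertices as he likes. Under \emph{tree size restriction $k$} he must keep the board a forest whose components have at most $k$ edges. Let $k^*(F,r)$ be the least $k$ that allows him to force a monochromatic copy of the forest~$F$.

\begin{theorem}[\cite{BMS}]\label{thm:bms}
For every forest $F$ with at least one edge and every $r\geq2$ we have $N_0(F,r,n)=n^{1-1/k^*(F,r)}$.
\end{theorem}

This leaves the task of understanding $k^*(F,r)$, and the basic test case is the path $P_\ell$ with $\ell$ edges. It was shown in~\cite{BMS} that
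\begin{equation}\label{eq:old}
(8/15+o(1))\,\ell^2\leq k^*(P_\ell,2)\leq O(\ell^{2.899\ldots})\enspace,
\end{equation}
and the problem of finding the true growth rate was posed there.

Two observations suggest that this growth should be polynomial for every fixed $r$. First, the greedy strategy loses on trees of size $O(\ell^r)$. Second, the growth is polynomial in the \emph{vertex-coloring} game, which was analyzed by M\"utze and Sp\"ohel~\cite{MS}. In that game Builder presents a new vertex together with its edges to earlier vertices, and Painter colors the vertex. Builder can attach the new vertex to two copies of his longest path in each color. One of the lengths then doubles, while the tree size grows only by a constant factor.

\subsection{Paths and an arbitrary number of colors}

Our main result shows that the edge-coloring game behaves quite differently. Throughout, logarithms are to base $2$, and implicit constants may depend on $r$.

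\begin{theorem}\label{thm:main}
For every fixed $r\geq2$ we have
\[
\log k^*(P_\ell,r)=\Theta\big((\log\ell)^{\lceil r/2\rceil}\big)
\]
as $\ell\to\infty$. If $r=2t-1$ is odd, then
\[
\log k^*(P_\ell,r)=\frac{(\log\ell)^t}{t!}+O\big((\log\ell)^{t-1}\log\log\ell\big)\enspace.
\]
\end{theorem}

Thus the power of the logarithm goes up with every second color. By Theorem~\ref{thm:bms}, the threshold of the probabilistic game is
\[
N_0(P_\ell,r,n)=n^{1-\varepsilon}\qquad\text{with}\qquad
\varepsilon=2^{-\Theta((\log\ell)^{\lceil r/2\rceil})}\enspace,
\]
and for three colors we have $\varepsilon=\ell^{-(1/2+o(1))\log\ell}$.

Theorem~\ref{thm:main} can also be read as a result on online algorithms. Every forest splits into two star forests, so offline there is no need for a monochromatic path with more than two edges. If the edges arrive online and the components have at most $m$ vertices, then the best bound on the length of monochromatic paths that can be guaranteed with $r$ colors is $2^{\Theta((\log m)^{1/\lceil r/2\rceil})}$. For three colors it is $2^{(1+o(1))\sqrt{2\log m}}$.

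The exponent $\lceil r/2\rceil$ arises for different reasons in the two halves of the proof. Painter maintains rooted subtrees and bans, at each vertex, the color of the edge to its parent. This costs her two colors per edge, and she plays recursively with the remaining ones. Builder divides the colors into two halves, and in each half he measures his progress by a counter with one digit per color. The two counters never reset each other, so their running times add up.

\subsection{Two colors}

For $r=2$, Theorem~\ref{thm:main} says no more than~\eqref{eq:old}. In this case we show that the edge and the vertex game agree up to constant factors in the path length and the tree size. Let $h(\ell)$ be the least $h$ such that, in the vertex-coloring game with two colors, Builder can force a monochromatic path with $\ell$ vertices using trees with at most $h$ vertices. It was proved in~\cite{MS} that $h(\ell)=\Omega(\ell^{2.01})$ and $h(\ell)=O(\ell^{2.59})$.

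\begin{theorem}\label{thm:two}
For every $\ell\geq1$ we have $k^*(P_\ell,2)\leq3h(\ell)$ and $k^*(P_{3\ell-2},2)\geq h(\ell)-1$. In particular,
\[
\Omega(\ell^{2.01})\leq k^*(P_\ell,2)\leq O(\ell^{2.59})\enspace.
\]
\end{theorem}

This answers the question, raised in~\cite{BMS}, whether $k^*(P_\ell,2)$ exceeds $\ell^2$ by a polynomial factor. It does not determine the exact exponent.

\subsection{Arbitrary forests}

Finally, we show that no forest is much harder to force than a path with the same number of vertices.

\begin{theorem}\label{thm:forests}
For every fixed $r\geq2$ and every forest $F$ with $v$ vertices and at least one edge we have
\[
\log k^*(F,r)=O\big((\log v)^{\lceil r/2\rceil+2}\big)\enspace.
\]
\end{theorem}

\subsection{Related work}

That Builder can force any forest without closing a cycle was shown by Grytczuk, Ha{\l}uszczak, and Kierstead~\cite{GHK}. Games in which he must keep the degeneracy or the maximum degree small are studied in~\cite{BGKMSW,CLS,KK}. For the probabilistic vertex-coloring game, M\"utze, Rast, and Sp\"ohel~\cite{MRS} gave an algorithm that computes the threshold of every graph. Offline decompositions into forests of small diameter were investigated by Merker and Postle~\cite{MP}.

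Our strategies build on several known ideas. Builder's strategy extends the two-color doubling argument behind the upper bound in~\eqref{eq:old}. Painter's strategy combines the usual splitting of a rooted tree into star forests with the union-by-rank rule for merging sets. Binomial trade-offs like ours are familiar from the dynamization of data structures~\cite{BS}.

\subsection{Organization of this paper}

The lower and the upper bound in Theorem~\ref{thm:main} are proved in Sections~\ref{sec:painter} and~\ref{sec:builder}, which are self-contained and independent of each other. Section~\ref{sec:two} deals with two colors and Section~\ref{sec:forests} with arbitrary forests. Section~\ref{sec:open} lists some open questions.

\section{Proof of Theorem~\ref{thm:main}: Painter's strategy}\label{sec:painter}

For the sake of the induction we consider a list version of the game. As before, Builder keeps the board a forest. With each edge he now presents a list of at least $q$ colors, from which Painter has to choose. We call a Painter strategy an \emph{$(m,\lambda)$-strategy for $q$-lists} if, as long as all components have fewer than $m$ vertices, every monochromatic path has at most $\lambda$ vertices. If $m\leq\lambda$, then every strategy has this property.

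The next lemma shows what two additional colors achieve: component sizes multiply, while path lengths roughly double with each factor.

\begin{lemma}\label{lem:lift}
Let $q,s\geq1$. Suppose that for $1\leq i\leq s$ Painter has a $(2m_i,\lambda_i)$-strategy $\pi_i$ for $q$-lists, where $m_i\geq2$ and $\lambda_i\geq1$ are integers. Then she has an $(m,\lambda)$-strategy for $(q+2)$-lists with
\[
m=\prod_{i=1}^s m_i\qquad\text{and}\qquad\lambda=\sum_{i=1}^s2^{s-i}\lambda_i\enspace.
\]
\end{lemma}

\begin{proof}
Put $\Lambda_0:=0$ and $\Lambda_i:=2\Lambda_{i-1}+\lambda_i$, so that $\Lambda_s=\lambda$.

Painter assigns a \emph{rank} to every component of the board, and she partitions the vertices of the component into rooted subtrees, called \emph{blocks}. Edges between different blocks are called \emph{links}. Every vertex other than the root of its block has a \emph{parent edge} in that block, and the color of this edge is \emph{banned} at the vertex. No color is banned at a root. A path inside a block is \emph{descending} if each of its steps goes from a parent to a child.

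Initially, every vertex is a component of rank~$1$ with a single block. Painter ensures that every component of rank $i$ has the following properties.
\begin{enumerate}[(a)]
\item It has fewer than $m_i$ blocks, and each block has at least $m_1\cdots m_{i-1}$ vertices.
\item Every monochromatic descending path has at most $\Lambda_{i-1}$ edges.
\item No link has a color that is banned at one of its endpoints.
\item Every monochromatic path consisting of links has at most $\lambda_i$ vertices.
\end{enumerate}
We first show that (b), (c) and (d) imply
\begin{enumerate}[(a)]
\setcounter{enumi}{4}
\item Every monochromatic path in the component has at most $\Lambda_i$ vertices.
\end{enumerate}
Let $P$ be a path of color $c$. If $P$ contains no link, then it is the union of two descending paths, and so it has at most $2\Lambda_{i-1}+1\leq\Lambda_i$ vertices. Otherwise, follow $P$ from one of its links in either direction. Suppose that at some vertex $x$ a link is followed by an edge inside a block. By (c), this is not the parent edge of $x$, so it leads to a child $y$ of $x$. Now $c$ is banned at $y$. Hence no link of color $c$ is incident to $y$, and $P$ can only continue to a child of $y$. The same applies to all later vertices. Therefore $P$ consists of a path of links with a descending path attached at each end, and it has at most $\lambda_i+2\Lambda_{i-1}=\Lambda_i$ vertices. This proves (e).

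Now let Builder present an edge $uv$. Let $u$ lie in a component $C$ of rank $j$, and let $v$ lie in a component $C'$ of rank $i\geq j$.

\emph{Case 1: $j<i$.} Painter chooses a color from the list that is not banned at $v$. She forgets the blocks and links of $C$, roots $C$ at $u$, and adds it to the block of $v$, with $u$ as a child of $v$. The new component gets rank $i$. It has the same links as $C'$, and the parent edges of the vertices of $C'$ are unchanged, so (a), (c) and (d) hold. By the choice of the color, a monochromatic descending path through $vu$ must start at $v$. Hence every new monochromatic descending path lies in $C$, except possibly for its first vertex. By (e) for $C$, it has at most $\Lambda_j\leq\Lambda_{i-1}$ edges, and (b) holds.

\emph{Case 2: $j=i$.} Painter keeps the blocks of both components, so $uv$ becomes a link. She deletes the colors banned at $u$ and at $v$ from the list, which leaves at least $q$ colors, and lets $\pi_i$ choose among them. Here $\pi_i$ is run on an auxiliary board $G_i$, which consists of all edges that have ever been treated in Case~2 with rank $i$.

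The rank of the component containing a given vertex never decreases, and a link loses its status only when this rank increases. Consequently, all edges of $G_i$ inside $C$ and $C'$ are still links. By (a), the component of $G_i$ containing $uv$ has at most $2m_i-3$ edges. Thus the components of $G_i$ always have fewer than $2m_i$ vertices, and the guarantee of $\pi_i$ gives (d). Properties (b) and (c) are clear, so the new component also satisfies (e).

If the new component has fewer than $m_i$ blocks, it gets rank $i$. Otherwise it has at least $m_1\cdots m_i$ vertices. Painter then turns it into a single block with an arbitrary root and gives it rank $i+1$. There are no links now, and (b) for rank $i+1$ follows from (e) for rank $i$.

As long as all components have fewer than $m$ vertices, rank $s+1$ is never reached. By (e), every monochromatic path then has at most $\Lambda_s=\lambda$ vertices.
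\end{proof}

\begin{proposition}\label{prop:painter}
For all integers $t,s\geq1$, Painter has a $\big(2^{\binom st+2},\,s^{t-1}2^{s+2}\big)$-strategy for $(2t-1)$-lists.
\end{proposition}

\begin{proof}
If $t=1$ or $s=1$, then the first parameter does not exceed the second, and there is nothing to prove. Assume that the statement holds for $t$, and let $s\geq2$. We apply Lemma~\ref{lem:lift} with $m_i=2^{\binom it+1}$ and $\lambda_i=i^{t-1}2^{i+2}$. This gives an $(m,\lambda)$-strategy for $(2t+1)$-lists, where
\[
\log m=\binom{s+1}{t+1}+s\geq\binom s{t+1}+2
\qquad\text{and}\qquad
\lambda=2^{s+2}\sum_{i=1}^si^{t-1}\leq s^t2^{s+2}\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (lower bound)]
Let $t:=\lceil r/2\rceil$, so that $r\geq2t-1$. For large $\ell$ put
\[
s:=\lfloor\log\ell-(t-1)\log\log\ell\rfloor-2\enspace.
\]
Then $s^{t-1}2^{s+2}\leq\ell$. Since $P_\ell$ has $\ell+1$ vertices, Proposition~\ref{prop:painter} shows that Painter wins under tree size restriction $2^{\binom st}$. Hence
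\[
\log k^*(P_\ell,r)\geq\binom st\geq\frac{(\log\ell)^t}{t!}-O\big((\log\ell)^{t-1}\log\log\ell\big)\enspace.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Builder's strategy}\label{sec:builder}

All our Builder strategies consist of a bounded number of \emph{joins}. In a join he takes disjoint copies of two colored trees that he has obtained earlier, and connects them by an edge. As in~\cite{BMS,BGKMSW}, we may assume that every tree he has obtained is available in as many copies as he needs. Indeed, suppose that the board contains at least $M$ components isomorphic to each of these trees. He performs the next join $\lfloor M/3\rfloor$ times and keeps the results in which Painter used her most frequent color. This leaves at least $\lfloor M/3\rfloor/r$ copies of each tree, including the new one. So it suffices to start with enough isolated vertices.

\subsection{Counters and arms}

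A \emph{counter} on a set of $p$ colors is a sequence
\[
\sigma=(c_1,d_1;\ldots;c_p,d_p)\enspace,
\]
where $c_1,\ldots,c_p$ is an ordering of these colors and the \emph{digits} $d_1\geq\dots\geq d_p\geq0$ are integers. Given $\sigma$, we define \emph{arms} by induction on $j$. A vertex $x$ of a colored tree \emph{has a $c_j$-arm} if there is a path of color $c_j$ with at least $2^{d_j}-1$ edges from $x$ to a vertex that has arms in all the colors $c_1,\ldots,c_{j-1}$. If $d_j=0$, this path may consist of $x$ alone. Note that a vertex keeps its arms when the tree is enlarged.

A tree \emph{realizes} $\sigma$ if one of its vertices has arms in all $p$ colors. It \emph{advances} the color $c_j$ if it contains a path of color $c_j$ with at least $2^{d_j+1}-1$ edges, both of whose ends have arms in the colors $c_1,\ldots,c_{j-1}$.

\begin{lemma}\label{lem:join}
Let two disjoint trees be joined by an edge $xy$ of color $c_j$. If one of $x$ and $y$ had a $c_j$-arm before the join, then both have one afterwards. If both had one before, then the new tree advances $c_j$.
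\end{lemma}

\begin{proof}
For the first statement, extend the path that defines the arm by the edge $xy$. For the second, the two paths and the edge $xy$ form a path with at least $2(2^{d_j}-1)+1$ edges, whose ends are as required.
\end{proof}

\begin{lemma}\label{lem:carry}
Let $T$ advance $c_j$, and let $i$ be the least index with $d_i=d_j$. Then $T$ realizes a counter on the same colors that begins with
\[
(c_1,d_1;\ldots;c_{i-1},d_{i-1};c_j,d_j+1)
\]
and whose remaining digits are zero. If $i=p$, this counter arises from $\sigma$ by adding one to the last digit. If $i<p$, the sequence of its first $p-1$ digits is lexicographically larger than that of $\sigma$.
\end{lemma}

\begin{proof}
Order the remaining colors arbitrarily. By the choice of $i$, the new digits are nonincreasing. Arms in the colors $c_1,\ldots,c_{i-1}$ mean the same for the old and the new counter. Hence an end of the advancing path has the first $i$ arms of the new counter. It then also has all later arms, as their digits are zero. The last two statements are immediate.
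\end{proof}

\subsection{The strategy}

A \emph{doubling step} replaces the current tree $T$ by a join of two copies of $T$.

\begin{proposition}\label{prop:builder}
Let $r\geq2$ and $L\geq1$, and put $t:=\lceil r/2\rceil$ and $t':=\lfloor r/2\rfloor$. Starting from a single vertex, Builder can force a monochromatic path with at least $2^L-1$ edges in at most
\[
\binom{L+t-1}{t}+4r\binom{L+t'-1}{t'}
\]
doubling steps.
\end{proposition}

\begin{proof}
Builder splits the colors into two sets of sizes $t$ and $t'$. He maintains a counter $\sigma=(c_1,d_1;\ldots;c_t,d_t)$ on the first set and a counter $\sigma'$ on the second, such that the current tree $T$ realizes both. Arms of a given color always refer to the counter containing that color. At the start all digits are zero. He stops as soon as some digit equals $L$, since $T$ then contains the desired path.

The play is divided into \emph{phases}. During a phase only the digit $d_t$ changes. At the end of a phase, one of the two sequences
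\begin{equation}\label{eq:sequences}
(d_1,\ldots,d_{t-1})\qquad\text{and}\qquad\text{the digits of }\sigma'
\end{equation}
increases lexicographically, and the other stays the same.

Consider one phase. Put $c:=c_t$ and $A:=\{c_1,\ldots,c_{t-1}\}$, and let $B$ be the set of colors of $\sigma'$. Arms in the colors of $A\cup B$ do not depend on $d_t$, so they keep their meaning throughout the phase. As $T$ realizes both counters, Builder can mark vertices $x$, $y$, $z$, not necessarily distinct, such that
\begin{itemize}
\item $x$ and $y$ have arms in all colors of $A$, and they are the ends of a path $P$ of color $c$ with at least $2^{d_t}-1$ edges;
\item $z$ has arms in all colors of $B$.
\end{itemize}
He will preserve these two properties. In every step he takes two copies $T_1$ and $T_2$ of $T$, with marks $x_i,y_i,z_i$ in $T_i$, and presents the edge $x_1z_2$. There are three cases.

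\emph{Case 1: Painter uses a color $a\neq c$.} Since $a\in A\cup B$, at least one of $x$ and $z$ has an $a$-arm in $T$.

If both do, then the new tree advances $a$ by Lemma~\ref{lem:join}. Builder updates the counter containing $a$ according to Lemma~\ref{lem:carry} and ends the phase. As $a\neq c_t$, one of the sequences in~\eqref{eq:sequences} increases. The other counter is still realized, because the new tree contains~$T$.

If only one does, then by Lemma~\ref{lem:join} one of $x_1$ and $z_2$ has just acquired an $a$-arm. Builder takes as his new marks the three marks of the copy containing this vertex. In this way one of $x$ and $z$ gains an arm, and neither loses one. We call such a step a \emph{gain}.

\emph{Case 2: Painter uses $c$ for the first time in this phase.} Builder takes $(x,y,z):=(y_1,x_1,z_2)$ as his new marks. From now on he also preserves the property that $P$, followed by an edge $yz$, is a path of color $c$ from $x$ to $z$. Gains clearly do not affect this property.

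\emph{Case 3: Painter uses $c$ again.} The new tree contains the path
\[
x_2,\ldots,y_2,z_2,x_1,\ldots,y_1,z_1
\]
of color $c$. Its segment from $x_2$ to $y_1$ has at least $2^{d_t+1}$ edges, so the new tree advances $c$. Builder updates $\sigma$ according to Lemma~\ref{lem:carry}. If this increases $(d_1,\ldots,d_{t-1})$, the phase ends. Otherwise the only change is that $d_t$ grows by one, and we call the step \emph{regular}. Builder then continues with the marks $(x,y,z):=(x_2,y_1,z_1)$. They have all the required properties, and $x$ and $z$ keep their arms in the colors of $A\cup B$.

It remains to count the steps. The mark $x$ can only gain arms in colors of $B$, and $z$ only in colors of $A$. Hence a phase has at most $r-1$ gains before Case~2 occurs, and at most $r-1$ afterwards. Including the step of Case~2 and the final step, a phase has at most $2r$ steps that are not regular.

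Let $n_p:=\binom{L+p-1}{p}$ be the number of nonincreasing sequences of length $p$ with entries in $\{0,\ldots,L-1\}$. By~\eqref{eq:sequences} there are at most $n_{t-1}+n_{t'}\leq2n_{t'}$ phases. Every update of $\sigma$ increases its digit sequence lexicographically, so there are at most $n_t$ regular steps in the whole game. The total number of steps is therefore at most $n_t+4rn_{t'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (upper bound)]
Apply Proposition~\ref{prop:builder} with $L:=\lceil\log(\ell+1)\rceil$. After $H$ doubling steps the tree has $2^H$ vertices. With $t=\lceil r/2\rceil$ we obtain
\[
\log k^*(P_\ell,r)\leq\frac{(\log\ell)^t}{t!}+O\big((\log\ell)^{\lfloor r/2\rfloor}\big)\enspace.
\]
This is $O((\log\ell)^t)$ for every $r$, and for odd $r$ the error term is $O((\log\ell)^{t-1})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

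We use the following description of $h(\ell)$. Let $\alpha=(\alpha_1,\ldots,\alpha_{2\ell-2})$ be a sequence in which each of the colors $1$ and $2$ occurs $\ell-1$ times, and let $\nu_{i,c}$ count the occurrences of $c$ among $\alpha_1,\ldots,\alpha_i$. Put $x_{1,0}=x_{2,0}:=0$. For $i=0,\ldots,2\ell-2$ define
\begin{equation}\label{eq:recursion}
h_i:=1+\sum_{c=1}^2\ \min_{\substack{j,j'\geq0\\ j+j'=\nu_{i,c}}}\big(x_{c,j}+x_{c,j'}\big)\enspace,
\end{equation}
and, if $i<2\ell-2$, put $x_{c,\nu_{i,c}+1}:=h_i$ for $c=\alpha_{i+1}$.

\begin{theorem}[{\cite[Section~3]{MS}}]\label{thm:ms}
For every such $\alpha$ we have $h_0<h_1<\dots<h_{2\ell-2}$. Moreover, $h(\ell)$ is the maximum of $h_{2\ell-2}$ over all $\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:two} (upper bound)]
Builder reads off $\alpha$ from Painter's decisions. Before round $i$ he holds, for each color $c$ and each $j\leq\nu_{i,c}$, a tree with at most $3x_{c,j}+1$ vertices that contains a path of color $c$ with $j$ edges. For $j=0$ this is a single vertex.

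In round $i$, let $(j_c,j'_c)$ attain the minimum for color $c$ in~\eqref{eq:recursion}. Builder joins an end of the path of color $1$ and length $j_1$ to an end of the path of color $2$ and length $j_2$. As observed in~\cite{BMS}, whichever color Painter chooses, one endpoint $u$ of the new edge is then an end of a path of color $c$ and length $j_c$ for both $c$. In the same way he obtains a vertex $v$ for the lengths $j'_1$ and $j'_2$. He joins $u$ to $v$, and we let $c=\alpha_{i+1}$ be the color of this edge. The resulting tree contains a path of color $c$ with $\nu_{i,c}+1$ edges, and it has at most $3(h_i-1)+4=3h_i+1$ vertices.

A monochromatic $P_\ell$ appears in some round $i\leq2\ell-2$. At the first such round, $\alpha_1,\ldots,\alpha_i$ can be completed to a sequence as above. So $h_i\leq h(\ell)$ by Theorem~\ref{thm:ms}, and no tree has more than $3h(\ell)$ edges.
\end{proof}

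\begin{proof}[Proof of Theorem~\ref{thm:two} (lower bound)]
Fix $\alpha$ with $h_{2\ell-2}=h(\ell)$, and for $y\geq0$ define
\[
a_c(y):=\max\{j\leq\ell-1\mid x_{c,j}\leq y\}\enspace.
\]
Let $y_{c,1},y_{c,2}\geq0$ for $c=1,2$, and suppose that $y:=1+\sum_c(y_{c,1}+y_{c,2})$ is less than $h(\ell)$. We claim that
\begin{equation}\label{eq:choice}
a_c(y_{c,1})+a_c(y_{c,2})+1\leq a_c(y)\qquad\text{for some color }c\enspace.
\end{equation}
Let $i$ be the least index with $h_i>y$. Then $a_c(y)=\nu_{i,c}$ for both colors. If~\eqref{eq:choice} failed, we could write $\nu_{i,c}=j+j'$ with $j\leq a_c(y_{c,1})$ and $j'\leq a_c(y_{c,2})$ for each $c$. Then~\eqref{eq:recursion} would give $h_i\leq y$, a contradiction.

We now adapt the approach of~\cite{MS} to edges. Let $Q$ be a path of color $c$ on the board, where a single vertex counts as a path of either color. Delete all edges of color $c$ that meet $Q$ but do not belong to $Q$, and let $W_c(Q)$ be the vertex set of the component containing $Q$. For the empty path, let $W_c(Q)$ be empty. These sets can only grow during the game. We show that, as long as all components have fewer than $h(\ell)$ vertices, Painter can maintain
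\begin{equation}\label{eq:invariant}
|V(Q)|\leq3a_c\big(|W_c(Q)|\big)+1
\end{equation}
for both colors $c$ and all paths $Q$ of color $c$. This is trivial for paths with at most one vertex.

Suppose that for a new edge $uv$, each color $c$ would create a path $Q_c$ violating~\eqref{eq:invariant}. This path contains $uv$. Removing $u$ and $v$ from it leaves two possibly empty paths $Q_{c,1}$ and $Q_{c,2}$. Put $y_{c,m}:=|W_c(Q_{c,m})|$, and define $y$ as above.

If $Q_{c,m}$ is not empty, then it is attached to $u$ or $v$ by an edge of color $c$, and $W_c(Q_{c,m})$ lies in the branch behind this edge. The four sets $W_c(Q_{c,m})$ are therefore pairwise disjoint and avoid $u$ and $v$. If $uv$ receives color $c$, then $W_c(Q_c)$ contains all four of them. For the two sets of color $c$ this is clear from the definition. The other two lie in branches attached to $Q_c$ by edges of the other color, and such branches are entirely contained in $W_c(Q_c)$. Hence $y\leq|W_c(Q_c)|<h(\ell)$ for both $c$. For the color given by~\eqref{eq:choice} we obtain
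\[
|V(Q_c)|\leq\big(3a_c(y_{c,1})+1\big)+\big(3a_c(y_{c,2})+1\big)+2\leq3a_c(y)+1\leq3a_c\big(|W_c(Q_c)|\big)+1\enspace,
\]
contradicting the choice of $Q_c$.

Since $a_c\leq\ell-1$, no monochromatic path has more than $3\ell-2$ vertices. So Builder needs a component with at least $h(\ell)-1$ edges to force $P_{3\ell-2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:forests}}\label{sec:forests}

Fix $v\geq2$. By Proposition~\ref{prop:builder}, Builder can force a monochromatic $P_v$ in $H=O((\log v)^{\lceil r/2\rceil})$ doubling steps. We first allow some of the colors to have a star as their target.

\begin{lemma}\label{lem:mixed}
Let each of the $r$ colors be declared a star color or a path color. Using trees with at most $(rv+1)^H$ vertices, Builder can force a star with $v$ edges in a star color or a copy of $P_v$ in a path color.
\end{lemma}

\begin{proof}
Builder simulates the doubling strategy on a subtree of his current tree. When the strategy asks for the edge $x_1z_2$, he joins $x_1$ to the vertex $z$ of one fresh copy of the current tree after another, until Painter uses a path color. If this does not happen within $rv$ attempts, then $x_1$ is the center of a star with $v$ edges in a star color. Otherwise he passes the successful edge to the simulation, which ignores the other attached copies. Each step multiplies the number of vertices by at most $rv+1$. The simulation sees only path colors, so it ends with $P_v$ in a path color.
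\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
By adding edges we may assume that $F$ is a tree. We use a standard construction of universal trees (cf.~\cite{CGC}). Let $U_0$ be a single vertex. The rooted tree $U_{2j+1}$ consists of a root joined to the roots of $v$ disjoint copies of $U_{2j}$. The rooted tree $U_{2j+2}$ arises from $v$ disjoint copies of $U_{2j+1}$ by connecting their roots in a path, and it is rooted at an end of this path.

Every rooted tree with at most $v$ and fewer than $2^{j+1}$ vertices embeds into $U_{2j}$ with the root preserved. For $j=0$ this is trivial. For $j\geq1$, walk from the root to a leaf, always moving to a child with the largest subtree. The subtrees hanging off this path have fewer than $2^j$ vertices each, so they embed into $U_{2j-2}$ by induction. In particular, $F\subseteq U_{2J}$ for $J:=\lfloor\log v\rfloor$.

Builder maintains a rooted tree $R$ and an integer $j_c$ for every color $c$, such that the root of $R$ is the root of a copy of $U_{j_c}$ in color $c$. Initially $R$ is a single vertex and all $j_c$ are zero. In each round he declares $c$ a star color if $j_c$ is even, and a path color otherwise. He then plays the strategy of Lemma~\ref{lem:mixed}, using the roots of disjoint copies of $R$ in place of isolated vertices.

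This produces a star or a path in some color $c$. The center of the star, or an end of the path, is the root of a copy of $U_{j_c+1}$ in color $c$. It is also the root of a copy of $R$. Builder makes the new tree, rooted at this vertex, his new $R$, and increases $j_c$ by one.

After at most $2rJ$ rounds some $j_c$ equals $2J$, and Builder has won. Every round multiplies the number of vertices by at most $(rv+1)^H$, and so
\[
\log k^*(F,r)\leq2rJH\log(rv+1)=O\big((\log v)^{\lceil r/2\rceil+2}\big)\enspace.\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

We have only considered forests, and our methods do not address the questions of~\cite{BMS} about arbitrary graphs. Even for paths, we have not found the leading constant when the number of colors is even. In that case Builder's second counter runs for as long as the first, while Painter's recursion leaves one color unused.

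\begin{question}
Does $\log k^*(P_\ell,2t)/(\log\ell)^t$ converge as $\ell\to\infty$, and what is the limit?
\end{question}

For $t=1$, Theorem~\ref{thm:two} reduces this to the analysis of the recursion~\eqref{eq:recursion}.

A second gap concerns the worst case over all forests. By Theorems~\ref{thm:main} and~\ref{thm:forests}, the largest value of $\log k^*(F,r)$ over forests with $v$ vertices has order between $(\log v)^{\lceil r/2\rceil}$ and $(\log v)^{\lceil r/2\rceil+2}$.

\begin{question}
Is $\log k^*(F,r)=O((\log v)^{\lceil r/2\rceil})$ for all forests $F$ with $v$ vertices? In particular, is $k^*(F,2)$ bounded by a polynomial in $v$?
\end{question}

\end{document}
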